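\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\falg}{$f$-algebra}
\newcommand{\FAFA}[1]{\operatorname{FA{\it f}A}[#1]}
\newcommand{\FNFA}[1]{\operatorname{FN{\it f}A}[#1]}
\newcommand{\FBFA}[1]{\operatorname{FB{\it f}A}[#1]}

\title{A short construction of free Banach $f$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{06F25, 46B42, 46A40}
\keywords{Banach lattice, $f$-algebra, free object}

\begin{document}

\begin{abstract}
Mu\~noz-Lahoz and Tradacete proved that the maximal submultiplicative
lattice seminorm on the free Archimedean \falg\ over a Banach space $E$
vanishes exactly on the functions that are zero on $B_{E^*}$, so that the
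free normed \falg\ is an algebra of continuous functions on that ball. We
give a short proof which needs only the Hahn--Banach theorem and the
Kakutani--Yosida representation of a principal ideal. It identifies the
seminorm itself, and it quickly yields their description of the free Banach
\falg\ over a finite-dimensional space. A dual formula for the norm then
shows that the free Banach \falg\ over every Banach space is semiprime,
which answers a question of theirs.
\end{abstract}

\maketitle

\section*{Introduction}

The subject of this note is the representation theorem for free \falg s of
Mu\~noz-Lahoz and Tradacete \cite{MT}. Let $E$ be a Banach space, and let
$\FAFA E$ be the sublattice-algebra of $\R^{E^*}$ generated by the
evaluations $\delta_x(x^*)=x^*(x)$, $x\in E$. Let $\rho$ be the greatest
submultiplicative lattice seminorm on $\FAFA E$ with
$\rho(\delta_x)\le\|x\|$ for all $x$. The theorem states that
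\[
  \ker\rho=\{\,f\in\FAFA E : f|_{B_{E^*}}=0\,\},
\]
and that the free normed \falg\ $\FNFA E$ therefore maps injectively and
contractively into $C(B_{E^*})$ \cite[Theorem 4.10 and Corollary 4.11]{MT}.
Its main application is the identification of the free Banach \falg\
$\FBFA E$, for finite-dimensional $E$, with $C([0,1]\times S_{E^*})$ under a
weighted product \cite[Theorem 4.16]{MT}. We prove both results in full,
without using any statement from \cite{MT}.

\subsection*{Why is there a short proof?}

The only earlier proof we know is that of \cite{MT}, and it has two stages.
The first is the theorem of Henriksen and Isbell \cite{HI} that identities
of $\R$ hold in all Archimedean \falg s, which is reproved there by means of
order completions, universal completions and orthomorphisms. The second is a
structure theorem for Banach \falg s, which passes to the bidual with its
Arens product, splits off the annihilator, and represents the complementary
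band in the centre. The part with zero product and the semiprime part are
then treated by different arguments.

Both stages can be avoided by working in one principal ideal. A real lattice
homomorphism on such an ideal automatically turns the product into
$(s,t)\mapsto wst$ for some $w\ge0$. If $w>0$, rescaling by $w$ gives the
usual product of $\R$, and submultiplicativity of the norm puts the rescaled
functional in the dual unit ball. The case $w=0$ follows by continuity in
$w$. No decomposition of the algebra is needed.

Several ingredients have precedents. The inequality in
Lemma~\ref{lem:central} is known. For Banach \falg s it follows from
Wickstead's work on orthomorphisms \cite{Wic} (see also \cite{BT}), and
Boulabiar and Souissi \cite[Lemmas 2.2 and 4.1]{BS} prove it for normed
ones. We derive it directly from the axioms. Lemma~\ref{lem:weight} is a
pointwise form of the description of \falg\ products by weights, due to
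Conrad \cite{Con} and Scheffold \cite{Sch}. Testing identities with real
lattice homomorphisms is the usual method of function calculus, and the limit
of $f(tu)/t$ as $t\to0^+$ occurs in both \cite{BPR} and \cite{MT}. For free
Banach lattices, the maximal seminorm was studied by Troitsky \cite{Tro}, and
the analogue of our norm \eqref{eq:norm} is Oikhberg's description of the
unit ball as a closed solid convex hull \cite{Oik}.

\subsection*{Outline and main results}

Section~\ref{sec:background} fixes the terminology. Section~\ref{sec:kernel}
contains the whole proof of the representation theorem
(Theorem~\ref{thm:main}), and Section~\ref{sec:finite} deduces the
finite-dimensional description (Theorem~\ref{thm:finite}).

Section~\ref{sec:norm} is not needed for those two results. It is shown in
\cite{MT} that $\FBFA E$ maps injectively into $C(B_{E^*})$ exactly when it
is semiprime, and that this happens if $E$ is finite-dimensional or an
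$L_1$-space. The general case is left open there. We compute the norm of
$\FBFA E$ (Theorem~\ref{thm:norm}) and conclude that both properties hold for
every $E$ (Corollary~\ref{cor:semiprime}).

\section{Background}\label{sec:background}

All spaces are real, and $B_{E^*}$ carries the weak$^*$ topology. An
\emph{\falg} is a vector lattice with an associative bilinear product such
that products of positive elements are positive and
\[
  a\wedge b=0,\ c\ge0\quad\Longrightarrow\quad
  (ca)\wedge b=(ac)\wedge b=0 .
\]
It is \emph{semiprime} if $a^2=0$ forces $a=0$. A \emph{normed \falg} is an
\falg\ with a submultiplicative lattice norm, and it is a \emph{Banach \falg}
if that norm is complete. The displayed condition amounts to the identities
$(|c|a_+)\wedge a_-=(a_+|c|)\wedge a_-=0$. It therefore passes to norm
completions, and to quotients by subspaces that are both order and ring
ideals.

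\begin{defn}
A normed \falg\ $L$ with a linear isometric embedding $\eta\colon E\to L$ is
the \emph{free normed \falg} $\FNFA E$ if every contraction $T$ from $E$ into
a normed \falg\ $A$ factors as $T=\hat T\eta$ for a unique lattice-algebra
homomorphism $\hat T\colon L\to A$, and $\|\hat T\|=\|T\|$. Requiring $L$ and
$A$ to be complete defines $\FBFA E$.
\end{defn}

Extension by continuity shows that the completion of $\FNFA E$ is $\FBFA E$.

We write $I_e$ for the order ideal generated by $e\ge0$. We use the
Kakutani--Yosida theorem in the following form (see \cite[Section 45]{LZ}).
It applies to normed lattices, since they are Archimedean.

\begin{thm}\label{thm:KY}
If $e$ is a positive element of an Archimedean vector lattice, then the
lattice homomorphisms $\varphi\colon I_e\to\R$ with $\varphi(e)=1$ separate
the points of $I_e$.
\end{thm}

As in \cite{MT}, an \emph{LLA expression} is a formula $\Phi$ built from
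finitely many variables with the linear operations, $\vee$ and the product.
It can be evaluated in any \falg, and lattice-algebra homomorphisms commute
with evaluation. The sublattice-algebra generated by a set consists of the
values of LLA expressions at elements of that set.

For $w\ge0$, let $\R_w$ be the ordered line with the product
$(s,t)\mapsto wst$, and let $\Phi_w(\mathbf s)$ be the value of $\Phi$ at
$\mathbf s\in\R^n$ computed in $\R_w$. The function
$(w,\mathbf s)\mapsto\Phi_w(\mathbf s)$ is continuous on
$[0,\infty)\times\R^n$, being a composition of continuous operations.
Multiplication by $w$ is a lattice-algebra homomorphism $\R_w\to\R_1$, so
$\Phi_1(w\mathbf s)=w\Phi_w(\mathbf s)$.

Put $\eta_x=\delta_x|_{B_{E^*}}$. For $\bx=(x_1,\dots,x_n)\in E^n$, the
symbols $\eta_\bx$, $T\bx$ and $u(\bx)$ denote the $n$-tuples obtained
coordinatewise. If $f=\Phi(\eta_\bx)$, computed pointwise, then the last
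identity reads
\begin{equation}\label{eq:scale}
  f(wu)=w\,\Phi_w(u(\bx))\qquad(u\in E^*,\ w\ge0,\ w\|u\|\le1).
\end{equation}

\section{The free normed \falg\ and the kernel}\label{sec:kernel}

For an arbitrary function $g\colon B_{E^*}\to\R$, define
\begin{equation}\label{eq:norm}
  \|g\|=\inf\Big\{\,\sum_{j=1}^m\|y_j\| :
  m\in\mathbb N,\ y_1,\dots,y_m\in E,\ |g|\le\sum_{j=1}^m|\eta_{y_j}|\,\Big\}.
\end{equation}
The functions with $\|g\|<\infty$ form an order ideal $D_E$ of
$\R^{B_{E^*}}$. On it, \eqref{eq:norm} is a lattice norm with
$\|g\|_\infty\le\|g\|$, and in particular $\|\eta_x\|=\|x\|$. Since
$|gh|\le\|g\|_\infty|h|$, the pointwise product makes $D_E$ a normed \falg.
Let $L_E\subseteq D_E\cap C(B_{E^*})$ be the sublattice-algebra generated by
the functions $\eta_x$. This section proves the following.

\begin{thm}\label{thm:main}
Let $E$ be a Banach space.
\begin{enumerate}
\item[(i)] The algebra $L_E$, with the norm \eqref{eq:norm} and the map
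$x\mapsto\eta_x$, is $\FNFA E$. In particular, there is a unique injective
contractive lattice-algebra homomorphism $\FNFA E\to C(B_{E^*})$ sending each
generator to the corresponding evaluation.
\item[(ii)] For $f\in\FAFA E$ we have $\rho(f)=\big\|f|_{B_{E^*}}\big\|$. In
particular,
\[
  \ker\rho=\{\,f\in\FAFA E : f|_{B_{E^*}}=0\,\}.
\]
\end{enumerate}
\end{thm}

We begin with two facts about an arbitrary normed \falg\ $A$.

\begin{lem}\label{lem:central}
For $a,b\in A$ we have $|ab|\le\|a\|\,|b|$ and $|ba|\le\|a\|\,|b|$. Hence
every order ideal of $A$ is a ring ideal.
\end{lem}

\begin{proof}
By symmetry we treat only $ab$, and since $|ab|\le|a||b|$ we may take
$a,b\ge0$. By scaling and the closedness of the positive cone, it is enough
to show that $ab\le b$ when $\|a\|<1$. Put $d=ab-b$ and
$c=d_-+ad_-+\dots+a^{k-1}d_-$. Then
\[
  a^kb\ge a^kb-b=d+ad+\dots+a^{k-1}d\ge d_+-c .
\]
Thus $d_+\le a^kb+c$. The \falg\ condition gives $d_+\wedge c=0$, so
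$d_+\le a^kb$. Therefore $\|d_+\|\le\|a\|^k\|b\|$ for all $k$, and $d_+=0$.
\end{proof}

\begin{lem}\label{lem:weight}
Let $e\in A_+$, let $\varphi\colon I_e\to\R$ be a lattice homomorphism with
$\varphi(e)=1$, and put $w=\varphi(e^2)$. Then $\varphi\colon I_e\to\R_w$ is
a lattice-algebra homomorphism, and $w|\varphi(a)|\le\|a\|$ for $a\in I_e$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:central}, $I_e$ and $\ker\varphi$ are ring ideals. Modulo
$\ker\varphi$, each $a\in I_e$ equals $\varphi(a)e$, so $ab$ equals
$\varphi(a)\varphi(b)e^2$. That is, $\varphi(ab)=w\varphi(a)\varphi(b)$.
Taking $b=e$ and using $|ae|\le\|a\|e$, we get
$w|\varphi(a)|=\varphi(|ae|)\le\|a\|$.
\end{proof}

The next lemma is the main step.

\begin{lem}\label{lem:transfer}
Let $T\colon E\to A$ be a contraction, let $\Phi$ be an LLA expression, and
let $\bx\in E^n$. If $\Phi(\eta_\bx)=0$, then $\Phi(T\bx)=0$.
\end{lem}

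\begin{proof}
Put $e=\sum_i|Tx_i|$ and $F=\operatorname{span}\{x_1,\dots,x_n\}$. The
sublattice-algebra $I_e$ contains $T(F)$ and hence $\Phi(T\bx)$. Let
$\varphi$ and $w$ be as in Lemma~\ref{lem:weight}, and let $u\in E^*$ be a
norm-preserving extension of $\varphi\circ T|_F$. That lemma gives
\[
  w\|u\|\le1\qquad\text{and}\qquad\varphi(\Phi(T\bx))=\Phi_w(u(\bx)).
\]
By \eqref{eq:scale}, $\Phi_t(u(\bx))=0$ for every $t>0$ with $t\|u\|\le1$.
By continuity this holds for $t=0$ too, so in all cases it holds for $t=w$.
Thus every such $\varphi$ annihilates $\Phi(T\bx)$, and
Theorem~\ref{thm:KY} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) Given a contraction $T\colon E\to A$, set
$\hat T(\Phi(\eta_\bx))=\Phi(T\bx)$. Lemma~\ref{lem:transfer}, applied to the
difference of two expressions for the same function, shows that $\hat T$ is
well defined on $L_E$. It is then the unique lattice-algebra homomorphism
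with $\hat T\eta_x=Tx$ for all $x$. If $|f|\le\sum_j|\eta_{y_j}|$, then
$|\hat Tf|\le\sum_j|Ty_j|$. Hence $\|\hat Tf\|\le\|T\|\|f\|$, and testing on
the generators gives $\|\hat T\|=\|T\|$. The map into $C(B_{E^*})$ is the
inclusion.

(ii) The map $f\mapsto\big\|f|_{B_{E^*}}\big\|$ is a submultiplicative
lattice seminorm taking the value $\|x\|$ at $\delta_x$. Let $\nu$ be any
submultiplicative lattice seminorm with $\nu(\delta_x)\le\|x\|$ for all $x$,
and let $q$ be the quotient map onto the normed \falg\ $\FAFA E/\ker\nu$.
Apply (i) to the contraction $Tx=q\delta_x$. The homomorphisms $q$ and
$f\mapsto\hat T(f|_{B_{E^*}})$ agree on the generators, so they are equal.
Hence $\nu(f)=\|qf\|\le\big\|f|_{B_{E^*}}\big\|$.
\end{proof}

From here on, $\FBFA E$ is the completion of $L_E$.

\section{Finite-dimensional spaces}\label{sec:finite}

We use the same map as \cite{MT} and, as there, obtain surjectivity from the
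Stone--Weierstrass theorem. Formula \eqref{eq:norm} reduces the comparison of
the norms to one inequality.

\begin{thm}\label{thm:finite}
Let $\dim E=n$, $1\le n<\infty$, and let $K=[0,1]\times S_{E^*}$. Give $C(K)$
the pointwise order and the product $(f\star g)(r,u)=rf(r,u)g(r,u)$. There is
a lattice-algebra isomorphism $R$ of $\FBFA E$ onto $C(K)$ such that
$(R\eta_x)(r,u)=u(x)$ and
\[
  \|Rf\|_\infty\le\|f\|\le n\|Rf\|_\infty .
\]
\end{thm}

\begin{proof}
With this product $C(K)$ is a Banach \falg, so the universal property gives a
contractive lattice-algebra homomorphism $R$ with the stated values on the
generators. For $f=\Phi(\eta_\bx)$ we have $(Rf)(r,u)=\Phi_r(u(\bx))$, and so
$f(ru)=r\,(Rf)(r,u)$ by \eqref{eq:scale}.

Choose an Auerbach basis $z_1,\dots,z_n$ of $E$, that is, a basis of unit
vectors whose coordinate functionals have norm one. Put
$e=\sum_i|\eta_{z_i}|$, so that $e(x^*)\ge\|x^*\|$. For $f\in L_E$,
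\[
  |f(ru)|\le r\|Rf\|_\infty\le\|Rf\|_\infty\,e(ru)\qquad((r,u)\in K),
\]
whence $\|f\|\le n\|Rf\|_\infty$. By density this holds on $\FBFA E$. Thus
$R$ is injective with closed range.

Let $h=Re$, so $h(r,u)=e(u)\ge1$. The functions $Rf/h$ form a closed vector
sublattice of $C(K)$. Taking $f=e$, $\eta_x$ and $e^2$ shows that it contains
\[
  1,\qquad (r,u)\mapsto u(x)/e(u),\qquad (r,u)\mapsto r\,e(u).
\]
The functions of the second kind determine the unit vector $u$, and the third
then determines $r$. By the lattice Stone--Weierstrass theorem, the
sublattice is $C(K)$. Hence $R$ is onto.
\end{proof}

\section{The free norm and semiprimeness}\label{sec:norm}

The inclusion of $L_E$ extends to a contractive lattice-algebra homomorphism
$\iota\colon\FBFA E\to C(B_{E^*})$. Call a finite family of pairs
$(c_k,x_k^*)\in(0,\infty)\times B_{E^*}$ \emph{admissible} if
\[
  \sum_kc_k|x_k^*(x)|\le\|x\|\qquad\text{for all }x\in E .
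\]

\begin{thm}\label{thm:norm}
For every Banach space $E$ and every $f\in\FBFA E$,
\[
  \|f\|=\sup\Big\{\,\sum_kc_k\,|(\iota f)(x_k^*)| :
  (c_k,x_k^*)_k\text{ is admissible}\,\Big\}.
\]
\end{thm}

For positively homogeneous functions the weights $c_k$ can be absorbed, and
the right-hand side becomes the free Banach lattice norm of Avil\'es,
Rodr\'iguez and Tradacete \cite{ART}. The idea of averaging over a finite
partition also comes from their proof. Here we must in addition keep the
averaged functionals inside the unit ball.

\begin{proof}
Denote the supremum by $\sigma(f)$. By \eqref{eq:norm}, each of the sums is
at most $\|f\|$ when $f\in L_E$, and by continuity for all $f$. So $\sigma$
is a seminorm dominated by the norm, and it suffices to prove
$\|f\|\le\sigma(f)$ for $f=\Phi(\eta_\bx)\in L_E$, where $\bx\in E^n$.

Take a positive functional $\mu$ on $D_E$ with $\|\mu\|\le1$ and
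$\mu(|f|)=\|f\|$, for instance the modulus of a functional norming $|f|$. Put
$e=\sum_i|\eta_{x_i}|$ and $\Omega=\{e>0\}\subseteq B_{E^*}$. The function
$f$ vanishes off $\Omega$. For $x^*\in\Omega$ let
\[
  v(x^*)=\Big(e(x^*),\frac{x^*(\bx)}{e(x^*)}\Big)\in
  Q=[0,1+\|e\|_\infty]\times[-1,1]^n .
\]
Writing $G(w,\mathbf s)=|\Phi_w(\mathbf s)|$, we have $|f|=(G\circ v)\,e$ on
$\Omega$ by \eqref{eq:scale}.

Fix $\varepsilon>0$. Cover $Q$ by finitely many closed boxes
$Q_k\subseteq Q$, with sides of positive length, on each of which $G$
oscillates by at most $\varepsilon$. Partition $\Omega$ into sets $P_k$ with
$v(P_k)\subseteq Q_k$, and let $\chi_k$ be their indicator functions. Since
$D_E$ is an order ideal of $\R^{B_{E^*}}$, it is stable under multiplication
by $\chi_k$. Put $m_k=\mu(\chi_ke)$. If $m_k=0$, then $\mu(\chi_k|f|)=0$
because $G$ is bounded on $Q$, and we discard this index. For the other
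indices define
\[
  u_k(x)=\frac{\mu(\chi_k\eta_x)}{m_k}\quad(x\in E),\qquad
  w_k=\inf_{P_k}e .
\]
Then $u_k\in E^*$, and the following hold.
\begin{enumerate}
\item[(a)] $\sum_km_k|u_k(x)|\le\mu(|\eta_x|)\le\|x\|$ for all $x\in E$,
because the $P_k$ are disjoint.
\item[(b)] $w_k\|u_k\|\le1$, because $w_k\chi_k|\eta_x|\le\|x\|\chi_ke$.
\item[(c)] $(w_k,u_k(\bx))\in Q_k$. Indeed, $w_k$ lies in the first side of
$Q_k$, as that side is closed. If $[\alpha,\beta]$ is the side corresponding
to $x_i$, then $\alpha\chi_ke\le\chi_k\eta_{x_i}\le\beta\chi_ke$, and
applying $\mu$ gives $\alpha\le u_k(x_i)\le\beta$.
\end{enumerate}
If some $w_k$ is zero, replace it by a positive number small enough that (b)
and (c) remain true. By (a) and (b), the pairs $c_k=m_k/w_k$, $x_k^*=w_ku_k$
form an admissible family. By (c),
$|f|\le(G(w_k,u_k(\bx))+\varepsilon)\,e$ on $P_k$. Using \eqref{eq:scale}
once more,
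\begin{align*}
  \|f\|=\sum_k\mu(\chi_k|f|)
  &\le\sum_km_k\,G(w_k,u_k(\bx))+\varepsilon\mu(e)\\
  &=\sum_kc_k|f(x_k^*)|+\varepsilon\mu(e)\le\sigma(f)+\varepsilon\|e\| .
\end{align*}
Letting $\varepsilon\to0$ completes the proof.
\end{proof}

\begin{cor}\label{cor:semiprime}
Let $E$ be any Banach space.
\begin{enumerate}
\item[(i)] The map $\iota\colon\FBFA E\to C(B_{E^*})$ is injective, and
$\FBFA E$ is semiprime.
\item[(ii)] The norm of $f\in\FBFA E$ is the supremum of $\|\hat Tf\|$ over
all contractions $T$ from $E$ into finite-dimensional semiprime Banach
\falg s.
\end{enumerate}
\end{cor}

\begin{proof}
(i) If $\iota f=0$, then $\|f\|=0$ by Theorem~\ref{thm:norm}. If $f^2=0$,
then $(\iota f)^2=0$, so $\iota f=0$ and $f=0$.

(ii) Given an admissible family $(c_k,x_k^*)_{k=1}^N$, equip $\R^N$ with the
coordinatewise operations and the norm
$\max\{\|a\|_\infty,\sum_kc_k|a_k|\}$. This is a semiprime Banach \falg. The
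map $Tx=(x_k^*(x))_k$ is a contraction into it, and
$\hat Tf=((\iota f)(x_k^*))_k$. Hence
$\sum_kc_k|(\iota f)(x_k^*)|\le\|\hat Tf\|\le\|f\|$, and
Theorem~\ref{thm:norm} applies.
\end{proof}

Part (i) answers \cite[Question 5.10]{MT}. It also contains the equivalence
in \cite[Theorem 5.1]{MT}, since both sides of that equivalence always hold.
Part (ii) extends \cite[Theorem 4.29 and Corollary 4.34]{MT} from $\ell_1^n$
and $L_1(\mu)$ to all Banach spaces.

\end{document}
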